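\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tC}{\tilde{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[Prym varieties with a pseudoreflection]{A short proof of the classification of Prym varieties with a pseudoreflection}
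\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auffarth, Lahoz and Naranjo showed that for $g\geq5$ the Prym varieties in $\cA_{g-1}$ with a pseudoreflection of geometric origin form three different irreducible families, of dimensions $2g-4$, $2g-3$ and $2g-3$. We give a short proof. One inequality reduces the problem to involutions. One multiplication map gives the three dimensions and, for $g\geq6$, separates the closures of the two larger families. For $g=5$ these two families are different but, contrary to an earlier statement, have the same closure.
\end{abstract}

\maketitle

\section{Introduction}

Jacobians rarely have smooth quotients. By \cite[Theorem~1.2]{ALA}, the quotient of $JC$ by a non-trivial group of automorphisms of $C$ can be smooth only in genus at most $3$. Auffarth, Lahoz and Naranjo \cite{ALN} found that Prym varieties behave differently.

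We work over $\bC$. Let $\tC\to C$ be a connected \'etale double cover of a smooth projective curve of genus $g$, with involution $\iota$ and Prym variety $(P,\Xi)\in\cA_{g-1}$. An automorphism of $P$ is \textit{of geometric origin} if it is induced by an automorphism of $\tC$ commuting with $\iota$. It is a \textit{pseudoreflection} if its fixed locus has codimension $1$. Since the stabilizers in a smooth quotient are generated by pseudoreflections, the basic problem is this:

\medskip
\textbf{Question:} Which Prym varieties have a pseudoreflection of geometric origin?
\medskip

Here is a supply of examples. Take a curve $F$ of genus $h\in\{0,1,2\}$ and two double covers $C_1\to F$ and $C_2\to F$ with disjoint branch loci, such that
\[
g(C_1)=h+1,\qquad g(C_2)=h+g-2.
\]
Put $\tC=C_1\times_FC_2$, and let $\iota$ exchange the sheets of both covers. We write $\cZ_h\subset\cA_{g-1}$ for the set of Prym varieties obtained in this way. Our purpose is to give a simpler proof of \cite[Theorem~1.1]{ALN}, which is the first paragraph of the following statement.

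\begin{theorem}\label{main}
Let $g\geq5$. The Prym varieties in $\cA_{g-1}$ with a pseudoreflection of geometric origin are exactly the members of $\cZ_0\cup\cZ_1\cup\cZ_2$. These three families are irreducible and pairwise different, and
\[
\dim\cZ_0=2g-4,\qquad \dim\cZ_1=\dim\cZ_2=2g-3.
\]

Moreover, $\cZ_1$ and $\cZ_2$ have different closures if and only if $g\geq6$.
\end{theorem}

The last sentence corrects \cite[Proposition~4.11]{ALN}, where the closures are said to differ for $g=5$ as well. In that genus the two families are different subsets of $\cA_4$, both dense in one irreducible sevenfold.

The proof in \cite{ALN} reduces to involutions by treating several orders separately. It obtains the dimensions from the Torelli theorem for ramified Prym maps \cite{NO}, the simplicity of general ramified Prym varieties and the tetragonal construction. It compares $\cZ_1$ and $\cZ_2$ through Beauville's classification of Prym theta divisors with large singular locus \cite{Be1}. Building on the lemmas of \cite{ALN}, Shatsila \cite{Sh} has since excluded pseudoreflections of order $4$ for $g\geq4$ by a study of ramification data. We use none of these results.

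Section~\ref{order} reduces to involutions in one step. Its two tools, the Lefschetz and Riemann--Hurwitz formulas, also appear in \cite[Lemmas~3.1 and~3.5]{ALN}. The new point is to count the fixed points of $\iota\sigma$ as ramification points of $\tC\to\tC/\langle\sigma\rangle$. Section~\ref{involutions} starts from the same diagram of double covers as \cite{ALN}, which goes back to Mumford \cite{Mu2} for $h=0$ and was studied in \cite{De1,Na} for $h=1$. We then compute the codifferential of the Prym map along the three families at once. Its rank gives the dimensions, as in the work of Lange and Ortega on cyclic covers \cite{LO}. The base locus of its kernel distinguishes $\cZ_1$ from $\cZ_2$ for $g\geq6$. The idea of reading geometry from conormal quadrics is classical; see \cite{DS,De2} for Prym varieties.

\section{Preliminaries}

We fix notation and state the standard results that we need.

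\subsection{Prym varieties}\label{prym}
Write $\Theta_X$ for the principal polarization of a Jacobian $JX$. If $\varphi\colon X\to Y$ has degree $d$, then $\varphi^*\colon JY\to JX$ pulls $\Theta_X$ back to $d\,\Theta_Y$. If $\varphi$ is a ramified double cover, then $\varphi^*$ is injective. If $\varphi$ is a double cover with at most two branch points, then $\Theta_X$ restricts to twice a principal polarization on the Prym variety $P(\varphi)$. See \cite[Proposition~11.4.3 and Section~12.3]{BL}.

In particular $\Theta_{\tC}|_P\equiv2\Xi$. The curve $\tC$ has genus $2g-1$, and the cotangent space $T_0^*P$ is the space
\[
V=H^0(\tC,\omega_{\tC})^-
\]
of $\iota$-anti-invariant forms. An automorphism $\sigma$ of $\tC$ commuting with $\iota$ induces a pseudoreflection exactly when its eigenvalues on $V$ are $1$, with multiplicity $g-2$, and a root of unity $\lambda\neq1$.

\subsection{The codifferential}\label{codiff}
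Let $G\leq\Aut(\tC)$ be a group in which $\iota$ is central. The universal deformation of $\tC$ with its $G$-action has a smooth base $(U,0)$, namely the fixed locus of $G$ in the Kuranishi space of $\tC$. It is universal at each of its points, and $T_0^*U=H^0(\tC,\omega_{\tC}^2)^G$. A marking of $P$ lifts the Prym map to a period map $U\to\fH_{g-1}$ into the Siegel space. The codifferential of this map at $0$ is
\[
\mu\colon\Sym^2V\longrightarrow H^0(\tC,\omega_{\tC}^2)^G,
\]
given by multiplying forms and then averaging over $G$. For $G=\langle\iota\rangle$ this is \cite[Proposition~7.5]{Be2}. The general case follows by restricting to the fixed locus of $G$.

To compute $\mu$ we use Castelnuovo's theorem on normal generation.

\begin{theorem}[{see \cite[Theorem~6]{Mu1}}]\label{castelnuovo}
If $M$ is a line bundle of degree at least $2h+1$ on a curve of genus $h$, then $\Sym^2H^0(M)\to H^0(M^2)$ is surjective.
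\end{theorem}

\section{Reduction to involutions}\label{order}

From now on $g\geq5$.

\begin{proposition}\label{ordertwo}
If $\sigma\in\Aut(\tC)$ commutes with $\iota$ and induces a pseudoreflection on $P$, then $\sigma^2=\id$.
\end{proposition}

\begin{proof}
Let $t^\pm$ be the trace of $\sigma$ on the $(\pm1)$-eigenspace of $\iota$ in $H^1(\tC,\bC)$. The $(-1)$-eigenspace is $V\oplus\overline V$, so
\[
t^-=2(g-2)+\lambda+\bar\lambda\geq2(g-3).
\]
Neither $\sigma$ nor $\iota\sigma$ is the identity, because $\sigma$ is not a scalar on $V$. The Lefschetz formula gives $|\Fix(\sigma)|=2-t^+-t^-$ and $|\Fix(\iota\sigma)|=2-t^++t^-$. Subtracting,
\[
|\Fix(\iota\sigma)|\geq2t^-\geq4(g-3).
\]

Suppose that $\sigma$ has order $n\geq3$. Every fixed point of $\iota\sigma$ is fixed by $(\iota\sigma)^2=\sigma^2\neq\id$, so it is a ramification point of $\tC\to\tC/\langle\sigma\rangle$. The quotient has genus at least $g-2$, since $\sigma$ fixes a hyperplane of $V$. By Riemann--Hurwitz,
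\[
4g-4\geq n(2g-6)+4(g-3)\geq10(g-3).
\]
Hence $g\leq4$, a contradiction.
\end{proof}

\section{Involutions}\label{involutions}

Let $\sigma\neq\iota$ be an involution of $\tC$ commuting with $\iota$. Put $G=\langle\iota,\sigma\rangle$, and consider the quotients
\[
\xymatrix@R=1.5pc{
&\tC\ar[dl]\ar[d]^{\pi_1}\ar[dr]&\\
C\ar[dr]&C_1=\tC/\iota\sigma\ar[d]^{\epsilon_1}&C_2=\tC/\sigma\ar[dl]^{\epsilon_2}\\
&F=\tC/G&}
\]
Let $h=g(F)$. The cover $\epsilon_i$ has an equation $y_i^2=b_i$, where $L_i$ is a non-trivial line bundle on $F$ and $b_i\in H^0(L_i^2)$ has reduced divisor $B_i$. The points of $\tC$ over $B_1$ are fixed by $\sigma$, and those over $B_2$ by $\iota\sigma$. Since $\iota$ has no fixed points, $B_1$ and $B_2$ are disjoint. Thus $C_1\times_FC_2$ is smooth, and the birational morphism $\tC\to C_1\times_FC_2$ is an isomorphism. In these coordinates $\sigma$ changes the sign of $y_1$, and $\iota$ changes the signs of both $y_1$ and $y_2$.

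The $\epsilon_i$-anti-invariant forms on $C_i$ are the forms $t/y_i$ with $t\in H^0(\omega_F\otimes L_i)$. Therefore
\begin{equation}\label{split}
V=V_1\oplus V_2,\qquad V_i=H^0(\omega_F\otimes L_i),\qquad \dim V_i=g(C_i)-h=h-1+\deg L_i,
\end{equation}
and $\sigma$ acts as $-1$ on $V_1$ and as $1$ on $V_2$. So $\sigma$ induces a pseudoreflection if and only if $\dim V_1=1$ and $\dim V_2=g-2$, that is,
\begin{equation}\label{degrees}
\deg L_1=2-h,\qquad \deg L_2=g-1-h.
\end{equation}
In that case $h\leq2$, because $\deg L_1\geq0$.

We call $(F,L_1,b_1,L_2,b_2)$ a \textit{datum of type $h$} if $g(F)=h$, the degrees are given by \eqref{degrees}, $L_1$ is non-trivial and $B_1+B_2$ is reduced. By definition, $\cZ_h$ consists of the Prym varieties of these data.

\begin{proposition}\label{union}
The locus of Prym varieties with a pseudoreflection of geometric origin is $\cZ_0\cup\cZ_1\cup\cZ_2$. Each $\cZ_h$ is a non-empty irreducible constructible set.
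\end{proposition}

\begin{proof}
By Proposition~\ref{ordertwo} and the discussion above, every Prym variety in the locus comes from a datum. Conversely, given a datum, the curve $\tC=C_1\times_FC_2$ is smooth and $\iota$ acts freely on it. It is connected, being a ramified double cover of the connected curve $C_1$. By \eqref{split}, its Prym variety has dimension $g-1$ and $\sigma$ induces a pseudoreflection.

It remains to parametrize the data of type $h$ by an irreducible variety. Up to isomorphism, $(F,L_1,b_1)$ is as follows.
\begin{itemize}
\item For $h=0$, $F=\bP^1$, $L_1=\cO(2)$ and $b_1$ is a binary quartic.
\item For $h=1$, $L_1=\cO(o)$ for a point $o$, the pair $(F,o)$ is a Weierstrass cubic $y^2=x^3+\alpha x+\beta$, and $b_1=x-\gamma$.
\item For $h=2$, $L_1$ has order $2$, so it is a difference of Weierstrass points. Thus $F$ is $y^2=\prod_{i=1}^6(x-x_i)$ and $L_1=\cO(w_1-w_2)$, where $w_i=(x_i,0)$. The section $b_1$ is unique up to a scalar.
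\end{itemize}
In each case we get a family of curves with a section, over a dense open subset of an affine space. Next, $L_2$ is any point of $\Pic^{g-1-h}(F)$. As $\deg L_2^2=2g-2-2h\geq2h$, the bundle $L_2^2$ is non-special and base point free. Hence $h^0(L_2^2)$ is constant, and $B_1+B_2$ is reduced for general $b_2$. The data are therefore parametrized by a dense open subset of a vector bundle over the relative Picard variety, and this space is irreducible.
\end{proof}

In the notation of \cite{ALN}, the three families are $\cA_1\times\mathcal{JH}_{g-2}$, $\mathcal P_g(\mathcal{RB}_{g,2})$ and $\mathcal P_g(\mathcal{RF}_{g,3})$. The first identification uses Mumford's isomorphism $P\cong JC_1\times JC_2$ for $h=0$ \cite[Section~7]{Mu2}.

We now apply Subsection~\ref{codiff}. Small deformations of a datum are data of the same type, and countably many deformation spaces $U$ contain all data of that type. Hence
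\begin{equation}\label{dimension}
\dim\cZ_h\text{ is the largest value of }\rk\mu\text{ on data of type }h.
\end{equation}

Let $s$ span $V_1$, put $M=\omega_F\otimes L_2$, and let $m\colon\Sym^2V_2\to H^0(M^2)$ be the multiplication map. The $G$-invariant quadratic differentials on $\tC$ are the pull-backs of the sections of $\omega_F^2(B_1+B_2)$. Multiplying by $b_1b_2$ identifies them with $H^0(M^2\otimes L_1^2)$. For $t,t'\in V_2$ we have $(s/y_1)^2=s^2/b_1$ and $(t/y_2)(t'/y_2)=tt'/b_2$, whereas $(s/y_1)(t/y_2)$ is anti-invariant under $\sigma$. Thus
\begin{equation}\label{mu}
\mu(c\,s^2+s\cdot t+q)=c\,b_2s^2+b_1m(q)\qquad(c\in\bC,\ t\in V_2,\ q\in\Sym^2V_2).
\end{equation}
Since $\deg M=g-3+h$, Riemann--Roch and Theorem~\ref{castelnuovo} give
\begin{equation}\label{m}
h^0(M^2)=2g-5+h,\qquad m\text{ is surjective unless }(g,h)=(5,2).
\end{equation}
Finally, we view the elements of $\Sym^2V$ as quadratic forms on $V^*=T_0P$, and we let $X\subset T_0P$ be the set of common zeros of $\ker\mu$.

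\subsection{The cases \texorpdfstring{$g(F)=0$ and $g(F)=1$}{g(F)=0 and g(F)=1}}

\begin{proposition}\label{low}
For every datum of type $h\leq1$, the map $\mu$ has rank $2g-4+h$ and $X$ spans $T_0P$. In particular $\dim\cZ_0=2g-4$ and $\dim\cZ_1=2g-3$.
\end{proposition}

\begin{proof}
The section $s$ has $h$ zeros, while $B_1$ has $4-2h>h$ points. So $b_2s^2$ is non-zero at some point of $B_1$, and it does not lie in $b_1H^0(M^2)$. By \eqref{mu} and \eqref{m},
\[
\rk\mu=1+(2g-5+h),\qquad \ker\mu=s\cdot V_2\oplus\ker m.
\]
It follows that $X$ contains the line $V_1^*$ in $V^*=V_1^*\oplus V_2^*$. It also contains the elements of $V_2^*$ given by evaluation at points of $F$, and these span $V_2^*$.
\end{proof}

\subsection{The case \texorpdfstring{$g(F)=2$}{g(F)=2}}

Now $b_1$ vanishes nowhere, so the target of $\mu$ is $b_1H^0(M^2)$, of dimension $2g-3$.

\begin{proposition}\label{two}
We have $\dim\cZ_2=2g-3$. If $g\geq6$, then for every datum of type $2$ the map $\mu$ has rank $2g-3$ and $X$ lies in a hyperplane of $T_0P$.
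\end{proposition}

\begin{proof}
Let $g\geq6$. Then $m$ is surjective, and hence so is $\mu$. Choose $q\in\Sym^2V_2$ with $b_1m(q)=b_2s^2$. By \eqref{mu}, $\ker\mu$ contains $s\cdot V_2$ and $s^2-q$. A point of $X$ where $s\neq0$ would annihilate $V_2$, and then $s^2-q$ would not vanish on it. Thus $X\subset\{s=0\}$.

Let $g=5$. By \eqref{dimension}, it is enough to find one datum for which $\mu$ has rank $7$. Fix $(F,L_1,b_1)$, and take $L_2=\cO(z+z')\not\cong\omega_F$ with $z\neq z'$ and $s(z')\neq0$. The base point free system $|M|=|\omega_F(z+z')|$ maps $F$ to $\bP^2$. The image is not a conic, since otherwise $M\cong\omega_F^2$. So $m$ is injective and has rank $6$.

By the residue theorem, $z$ and $z'$ have the same image in $\bP^2$. Hence every element of $b_1\im(m)$ that vanishes at $z$ also vanishes at $z'$. On the other hand,
\[
h^0(L_2^2(-z))=2>1=h^0(L_2^2(-z-z')),
\]
so some $b\in H^0(L_2^2)$ vanishes at $z$ and not at $z'$. Then $bs^2\notin b_1\im(m)$. The same therefore holds for a general $b_2\in H^0(L_2^2)$, and \eqref{mu} gives $\rk\mu=7$.
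\end{proof}

\subsection{Comparing the families}

The family $\cZ_0$ differs from the other two by its dimension.

\begin{proposition}\label{different}
For $g\geq6$, the closures of $\cZ_1$ and $\cZ_2$ are different.
\end{proposition}

\begin{proof}
Suppose that they have the same closure. Its preimage $W\subset\fH_{g-1}$ is an analytic set of pure dimension $2g-3$. Both families contain a dense Zariski open subset of the closure, so some smooth point $\tau\in W$ represents a Prym variety $P\in\cZ_1\cap\cZ_2$.

Choose a datum of each type for $P$, marked so that its period is $\tau$. Both period maps take values in $W$ and have rank $2g-3$. Hence for both data $\ker\mu$ is the conormal space of $W$ at $\tau$, and they define the same set $X\subset T_0P$. This set spans $T_0P$ by Proposition~\ref{low} and lies in a hyperplane by Proposition~\ref{two}, a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$g=5$}{g=5}}

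Here we compare the families through their elliptic curves. For any $g\geq5$ and any datum, $\pi_1$ is ramified, so $\pi_1^*$ embeds the elliptic curve $P(\epsilon_1)$ in $P$. Call its image $E$. By Subsection~\ref{prym} we have $2\,\Xi\cdot E=\Theta_{\tC}\cdot E=2\,\Theta_{C_1}\cdot P(\epsilon_1)$. Since $P(\epsilon_1)=JC_1$ for $h=0$, and $\epsilon_1$ has at most two branch points otherwise,
\begin{equation}\label{degreeE}
\Xi\cdot E=1\ \text{ if }h=0,\qquad \Xi\cdot E=2\ \text{ if }h=1,2.
\end{equation}

The next lemma is also in \cite[Subsection~4.5]{ALN}, where it is deduced from the singularities of $\Xi$. We give a direct proof.

\begin{lemma}\label{disjoint}
If $h\geq1$ and $g>2h+1$, then $\cZ_0\cap\cZ_h=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that the Prym variety of a datum of type $h\geq1$ lies in $\cZ_0$. By \eqref{degreeE} it contains an elliptic curve $E'$ with $\Xi\cdot E'=1$. Composing the Abel--Jacobi map with the dual of the inclusion $E'\subset J\tC$, we get $\varphi\colon\tC\to E'$ such that $\varphi^*$ is this inclusion. Then $\deg\varphi=\Theta_{\tC}\cdot E'=2$.

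Since $\iota$ acts as $-1$ on $E'$, the map $\varphi+\varphi\circ\iota$ is a constant $e$. So $\varphi$ descends to a map of degree $2$ from $C$ to $E'/(x\sim e-x)\cong\bP^1$. But $C$ is also a double cover of $F$. The Castelnuovo--Severi inequality \cite[Theorem~3.5]{Ac} bounds the genus of a curve with two different double covers, onto curves of genera $h$ and $h'$, by $2h+2h'+1$. Thus $g\leq2h+1$.
\end{proof}

\begin{proposition}\label{five}
For $g=5$, the families $\cZ_1$ and $\cZ_2$ are different, and they have the same closure.
\end{proposition}

\begin{proof}
By Lemma~\ref{disjoint}, the families are different as soon as $\cZ_2$ meets $\cZ_0$. Let $a_2$ and $a_4$ be polynomials of degrees $2$ and $4$ such that $u\,a_2(u)a_4(u)$ has simple roots. The equations
\[
y_1^2=a_2(x^2),\qquad y_2^2=a_4(x^2)
\]
define a datum of type $0$ with $g=5$. The involution $\sigma'(x,y_1,y_2)=(-x,-y_1,-y_2)$ commutes with $\iota$. It acts on the basis
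\[
dx/y_1,\quad dx/y_2,\quad x\,dx/y_2,\quad x^2dx/y_2
\]
of $V$ with eigenvalues $1,1,-1,1$, so it induces a pseudoreflection. The quotient $\tC/\langle\iota,\sigma'\rangle$ is the genus $2$ curve $y^2=a_2(u)a_4(u)$, where $u=x^2$ and $y=y_1y_2$. Hence $P\in\cZ_0\cap\cZ_2$.

The principally polarized abelian fourfolds containing an elliptic curve of degree $2$ form an irreducible subvariety of $\cA_4$ of dimension $7$; see \cite[Section~9]{De1} or \cite[Proposition~3.17]{Bo}. By \eqref{degreeE} this subvariety contains $\cZ_1$ and $\cZ_2$. Both have dimension $7$, so both are dense in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{union} gives the decomposition and the irreducibility. Propositions~\ref{low} and~\ref{two} give the dimensions, which distinguish $\cZ_0$ from $\cZ_1$ and $\cZ_2$. Propositions~\ref{different} and~\ref{five} compare $\cZ_1$ with $\cZ_2$.
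\end{proof}

\begin{rem}
Even for $g=5$, the family $\cZ_0$ is not contained in $\cZ_1\cup\cZ_2$. Indeed, a very general hyperelliptic Jacobian $JC_2$ is simple. The only elliptic curve in $JC_1\times JC_2$ is then $JC_1$, which has degree $1$, so \eqref{degreeE} applies.
\end{rem}

\begin{rem}
The discrepancy with \cite[Proposition~4.11]{ALN} comes from the following step of its proof. For $g=5$ and $h=1$, singular points of $\Xi$ are produced there by pulling back to $\tC$ certain line bundles $N$ of degree $2$ on $F$, and the pull-backs are said to have four sections. The direct image of $\cO_{\tC}$ on $F$ is $\cO_F\oplus L_1^{-1}\oplus L_2^{-1}\oplus(L_1\otimes L_2)^{-1}$, with summands of degrees $0,-1,-3,-4$. The number of sections is therefore $2+1=3$. It is odd, so these line bundles do not give points of $\Xi$.
\end{rem}

\end{document}
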